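\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand\th{\theta}
\newcommand\eps{\varepsilon}
\newcommand\ints{{\mathbb Z}}
\newcommand\hm{\widehat M}
\DeclareMathOperator{\tr}{tr}

\title{Average Mixing and the Minimal Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Let $A$ be the adjacency matrix of a graph and let $D$ be the discriminant
    of its minimal polynomial. Godsil proved that the average mixing matrix
    $\hm$ is rational, that $D^2\hm$ is integral, and that $D\hm$ is integral
    when the eigenvalues are simple. We replace the three proofs by one
    identity
    \[
        D\hm = \sum_{j,k} c_{j,k}\, A^j\circ A^k,
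    \]
    where the $c_{j,k}$ are explicit integers. Its proof takes a few lines and
    uses neither Galois theory nor algebraic integers. It holds for every
    graph, and so it answers two of Godsil's questions. We also give short
    derivations of his formulas for paths, cycles and pseudocyclic schemes.
    (The last of these needs an extra hypothesis, which we determine exactly.)
\end{abstract}

\section{Average Mixing}

Throughout, $A$ is a symmetric integer matrix, for example the adjacency matrix
or the Laplacian of a graph. We write $\th_r$ for its distinct eigenvalues and
$E_r$ for the orthogonal projections onto its eigenspaces, so that
\[
    A^j = \sum_r \th_r^j E_r \qquad (j\ge0).
\]
The entrywise product of $B$ and $C$ is $B\circ C$, and $B^{\circ2}=B\circ B$.
The \textsl{average mixing matrix} of $A$ is
\[
    \hm := \lim_{C\to\infty}\frac1C\int_0^C \exp(itA)\circ\exp(-itA)\,dt.
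\]
For a graph we use the adjacency matrix unless we say otherwise.

The main general result of Godsil \cite{Godsil} is that $\hm$ is positive
semidefinite and rational, with denominators controlled by a discriminant.
Semidefiniteness is immediate, and the work lies in the arithmetic. There
rationality is proved by letting a Galois group act on the $E_r$. An argument
with algebraic integers then shows that $D^2\hm$ is integral, where $D$ is the
discriminant of the minimal polynomial. Finally \cite[Theorem~3.2]{Godsil}
improves $D^2$ to $D$ when all eigenvalues are simple, using vertex-deleted
subgraphs and a computation with Vandermonde matrices. We prove all of this at
once in Section~\ref{sec:int}. The remaining sections treat the explicit
formulas of \cite{Godsil}.

Two later papers are close to ours. Coutinho, Godsil, Guo and Zhan \cite{CGGZ}
express $\hm$ in terms of the orthogonal projection onto the commutant of $A$.
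As the commutant has a rational basis, this gives another route to rationality,
though it does not by itself give the discriminant bound. Coutinho, Baptista,
Godsil, Spier and Werner \cite{CBGSW} compute $\hm$ exactly by working in the
splitting field of the characteristic polynomial.

Our first lemma is from \cite{Godsil}, and we prove it only to keep this paper
self-contained.

\begin{lemma}
    We have $\hm=\sum_r E_r^{\circ2}$. Both $\hm$ and $I-\hm$ are positive
    semidefinite.
\end{lemma}

\begin{proof}
The integrand is $\sum_{r,s}e^{it(\th_r-\th_s)}E_r\circ E_s$, and the terms with
$r\ne s$ average to zero. If $x$ is a real vector and $\Delta$ is the diagonal
matrix with diagonal $x$, then
\[
    x^T(E_r\circ E_s)x = \tr\bigl((E_r\Delta E_s)^T(E_r\Delta E_s)\bigr) \ge 0.
\]
Now sum over the pairs with $r=s$ to get $\hm$, and over the other pairs to get
$I\circ I-\hm$.
\end{proof}

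\section{Rationality and Integrality}
\label{sec:int}

Let $\psi(x)=\prod_r(x-\th_r)$ be the minimal polynomial of $A$ and let
$D=\prod_{r<s}(\th_r-\th_s)^2$, which is not zero. We use two textbook facts
\cite[Chapter~IV]{Lang}. First, $\psi\in\ints[x]$, by Gauss's lemma. Second,
there are $a$ and $b$ in $\ints[x]$ such that
\begin{equation}
    \label{eq:bezout}
    a\psi + b\psi' = D.
\end{equation}
(This is Cramer's rule for the Sylvester matrix of $\psi$ and $\psi'$, an
integer matrix with determinant $\pm D$.)

\begin{theorem}
    \label{thm:main}
    The matrix $D\hm$ is integral, and so $\hm$ is rational. More precisely,
    suppose $N\in\ints$ and $b\in\ints[x]$ satisfy $b(\th_r)\psi'(\th_r)=N$ for
    all $r$, and define integers $c_{j,k}$ by
    \[
        f(x,y) := b(x)\,\frac{\psi(x)-\psi(y)}{x-y} = \sum_{j,k}c_{j,k}\,x^jy^k.
    \]
    Then
    \[
        N\hm = \sum_{j,k}c_{j,k}\,A^j\circ A^k.
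    \]
\end{theorem}

\begin{proof}
Since the Schur product is bilinear,
\begin{equation}
    \label{eq:bilinear}
    \sum_{j,k}c_{j,k}\,A^j\circ A^k = \sum_{r,s}f(\th_r,\th_s)\,E_r\circ E_s.
\end{equation}
If $r\ne s$ then $f(\th_r,\th_s)=0$, while
$f(\th_r,\th_r)=b(\th_r)\psi'(\th_r)=N$. So the right side is $N\hm$. The left
side is integral, and by \eqref{eq:bezout} we may take $N=D$.
\end{proof}

When the eigenvalues are simple, $\psi$ is the characteristic polynomial and we
recover \cite[Theorem~3.2]{Godsil}. The first question in \cite[\S11]{Godsil}
asks whether $D\hm$ is integral in general, and we see that it is.

The second question asks for a way to compute $\hm$ over the rationals. For this
it is enough to find $\psi$ by linear algebra, invert $\psi'$ modulo $\psi$ by
Euclid's algorithm, and apply the identity in the theorem (whose proof is
equally valid for rational $b$ and $N$). The number of rational operations is
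polynomial in the order of $A$, and nothing has to be factored.

The polynomial $f$ is classical. Reduced modulo $\psi(x)$ and $\psi(y)$, the
quotient $f/N$ is the separability idempotent of $\mathbb Q[x]/(\psi)$, and the
same divided difference underlies Euler's dual basis for the trace form; see
\cite{DI} and \cite[Chapter~III, \S6]{Serre}. Our contribution is to substitute
Schur products into it. We know of no earlier application to average mixing.

The least positive $N$ allowed in Theorem~\ref{thm:main} is known as the
\textsl{reduced discriminant} of $\psi$. It can be smaller than $D$. For the
path $P_3$ we have $\psi=x^3-2x$ and $D=32$, but $b=3x^2-4$ gives $N=8$. Here
\[
    f(x,y) = (3x^2-4)(x^2+xy+y^2-2),\qquad
    8\hm = \begin{pmatrix}3&2&3\\ 2&4&2\\ 3&2&3\end{pmatrix}.
\]

\section{Paths and Cycles}

Equation~\eqref{eq:bilinear} holds for every polynomial $f$, and for paths and
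cycles there is an especially convenient choice. Let $p_k$ be the (rescaled
Chebyshev) polynomial such that
\[
    p_k(z+z^{-1}) = z^k+z^{-k}.
\]
Let $E_+$ and $E_-$ be the orthogonal projections onto $\ker(A-2I)$ and
$\ker(A+2I)$.

\begin{lemma}
    \label{lem:cheb}
    If each eigenvalue of $A$ has the form $z+z^{-1}$ with $z^\ell=1$, then
    \[
        \hm = \frac1{2\ell}\sum_{k=0}^{\ell-1}p_k(A)^{\circ2}
            - E_+^{\circ2} - E_-^{\circ2}.
    \]
\end{lemma}

\begin{proof}
Use \eqref{eq:bilinear} with $f(x,y)=\sum_{k=0}^{\ell-1}p_k(x)p_k(y)$. If
$\th_r=z+z^{-1}$ and $\th_s=w+w^{-1}$, then $f(\th_r,\th_s)$ is $\ell$ times the
number of the four products $z^{\pm1}w^{\pm1}$ that equal $1$. This number is
$0$ if $r\ne s$. If $r=s$ it is $2$, except that it is $4$ when $\th_r=\pm2$.
\end{proof}

The next result collects the formulas from \cite[\S\S4--6]{Godsil}. We reduce
paths to cycles by the familiar method of reflection. Let $J$ be the all-ones
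matrix, let $T$ be the permutation matrix of the map $u\mapsto n+1-u$ on
$\{1,\ldots,n\}$, and for even $n$ let $R$ be the permutation matrix of the
antipodal map on $C_n$.

\begin{theorem}
    \label{thm:paths}
    The average mixing matrices of paths and cycles are as follows.
    \[
    \renewcommand\arraystretch{1.6}
    \begin{array}{ll}
        P_n: & \frac1{2n+2}(2J+I+T),\\
        \text{the Laplacian of }P_n: & \frac1{2n}(2J+I+T)-\frac1{n^2}J,\\
        C_n,\ n\text{ odd}: & \frac1n(J+I)-\frac1{n^2}J,\\
        C_n,\ n\text{ even}: & \frac1n(J+I+R)-\frac2{n^2}J.
    \end{array}
    \]
\end{theorem}

\begin{proof}
Let $S$ be the cyclic shift on functions on $\ints_\ell$. The eigenvalues of
$S+S^{-1}$ have the form required in Lemma~\ref{lem:cheb}. Its eigenvectors for
$2$ are constant, and those for $-2$ are the multiples of $j\mapsto(-1)^j$,
which occur only when $\ell$ is even. In each case we extend functions $g$ on
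$\{1,\ldots,n\}$ to $\ints_\ell$ in such a way that $A$ acts as $S+S^{-1}$:
\[
    \begin{array}{lll}
        A=A(C_n): & \ell=n, & \text{no extension needed};\\
        A=A(P_n): & \ell=2n+2, & g(-j)=-g(j);\\
        A=2I-L(P_n): & \ell=2n, & g(1-j)=g(j).
    \end{array}
\]
(In the last line $L(P_n)$ is the Laplacian, which has the same idempotents as
$A$.) Then $p_k(A)$ acts as $S^k+S^{-k}$. Hence $p_k(A)_{u,v}=g(u+k)+g(u-k)$,
where $g$ extends the $v$-th standard basis vector.

Write $\eps_a$ for the indicator function of $a$ in $\ints_\ell$, and set
$y_a=\eps_a+\eps_{-a}$. In our three cases, the function $k\mapsto p_k(A)_{u,v}$
is respectively
\[
    y_{u-v},\qquad y_{u-v}-y_{u+v},\qquad y_{u-v}+y_{u+v-1},
\]
and its squared length is the $uv$-entry of $\sum_k p_k(A)^{\circ2}$. Now
$\|y_a\|^2$ is $4$ if $2a=0$ in $\ints_\ell$, and is $2$ otherwise. In each path
case the two terms have disjoint supports, because $|u-v|$ is less than the
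second subscript and their sum is less than $\ell$. Therefore
$\sum_k p_k(A)^{\circ2}$ is $2(J+I)$ for odd cycles, $2(J+I+R)$ for even cycles,
and $2(2J+I+T)$ in both path cases.

It remains to see which eigenvectors for $\pm2$ obey the extension rule. For
$A(P_n)$ none do, and for the Laplacian only the constants do. For cycles they
all do. Each eigenvalue $\pm2$ that occurs is thus simple with an eigenvector
whose entries are $\pm1$, and its term in Lemma~\ref{lem:cheb} is $n^{-2}J$.
\end{proof}

Paths show that Theorem~\ref{thm:main} can be sharp. The characteristic
polynomial $\phi_n$ of $P_n$ satisfies
$\phi_n(2\cos\alpha)=\sin((n+1)\alpha)/\sin\alpha$. So at the eigenvalue
$\th_r=2\cos(r\pi/(n+1))$ we have
\[
    \phi_{n-1}(\th_r) = (-1)^{r+1},\qquad
    (4-\th_r^2)\,\phi_n'(\th_r) = (-1)^{r+1}(2n+2).
\]
Thus $b=(4-x^2)\phi_{n-1}$ gives $N=2n+2$. When $n\ge3$ this is the least common
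denominator of the entries of $\hm$, since both $2/(2n+2)$ and $3/(2n+2)$ are
entries.

\section{Pseudocyclic Schemes}

We consider a commutative association scheme with $d$ classes on $n$ vertices;
see \cite[Chapter~2]{BCN} for background. It consists of $01$-matrices
$A_0=I,A_1,\ldots,A_d$ with sum $J$, whose span is a commutative algebra closed
under transposition. This algebra has a second basis
$F_0=n^{-1}J,F_1,\ldots,F_d$ of pairwise orthogonal Hermitian idempotents with
sum $I$. The scheme is \textsl{pseudocyclic} of valency $m=(n-1)/d$ if, for each
$i\ge1$, the rank of $F_i$ and the row sums of $A_i$ equal $m$.

In \cite[Theorem~8.1]{Godsil} the formula below is derived from an identity of
Koppinen, and is stated for every graph in a pseudocyclic scheme. That proof
takes the $F_j$ to be the spectral idempotents of the graph, which they need not
be. The standard calculation behind the orthogonality relations gives the
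formula directly, in exactly the cases where it is true.

\begin{theorem}
    Let $X$ be an undirected graph in a pseudocyclic scheme of valency $m$ with
    $d$ classes on $n$ vertices. The average mixing matrix of $X$ equals
    \[
        \frac{n-m+1}{n^2}J+\frac{m-1}{n}I
    \]
    if and only if $X$ has $d+1$ distinct eigenvalues.
\end{theorem}

\begin{proof}
Each $F_j$ has constant diagonal, equal to $m/n$ when $j\ge1$. The spectral
idempotents of $X$ are obtained by adding together those $F_j$ that belong to
the same eigenvalue. Hence
\[
    \hm_{u,u} \ge \frac{1+dm^2}{n^2} = \frac{n-m+1}{n^2}+\frac{m-1}{n},
\]
with equality if and only if there are $d+1$ distinct eigenvalues.

Assume that there are. Then the $F_j$ are the spectral idempotents of $X$, and
in particular they are real and symmetric. Given $u\ne v$, choose $i$ so that
$(A_i)_{u,v}=1$ and put $q_j=(F_j)_{u,v}$. Note that $F_j$ has the entry $q_j$
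wherever $A_i$ has the entry $1$. If $j\ge1$ and $A_iF_j=\lambda_jF_j$, then
comparing diagonal entries gives $mq_j=\lambda_jm/n$. Therefore
\[
    A_i = \frac mnJ + n\sum_{j=1}^d q_jF_j.
\]
The $uv$-entry of this equation reads $1=m/n+n\sum_{j\ge1}q_j^2$, and so
\[
    \hm_{u,v} = \frac1{n^2}+\sum_{j=1}^d q_j^2 = \frac{n-m+1}{n^2}.\qedhere
\]
\end{proof}

The condition holds for odd cycles and conference graphs, but it is not
automatic, even for connected graphs. In the cyclotomic scheme with three
classes on the field of order $16$, each graph is the Clebsch graph of valency
five. Its eigenvalues are $5$, $1$ and $-3$, with multiplicities $1$, $10$ and
$5$. So the diagonal entries of $\hm$ are $126/256$, whereas the formula would
give $76/256$.

\section{Questions}

Theorem~\ref{thm:main} suggests two further problems.

\begin{enumerate}
    \item
    For which graphs is the reduced discriminant equal to the least common
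    denominator of the entries of $\hm$?
    \item
    If a prime divides $D$ but does not divide this denominator, what does that
    say about the graph?
\end{enumerate}

\end{document}
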